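\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,a4wide}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\af}{\mathfrak a}
\newcommand{\Pp}{\mathfrak P}
\newcommand{\fb}{\mathbf f}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Uniform lower bounds for the Betti numbers of powers of an ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an ideal of height $c$ in a regular local ring $S$, or a graded ideal in a polynomial ring $S$. We prove that $\beta_i(S/I^k)$ is at least $1-100c^2/k$ times the corresponding Betti number for a complete intersection of height $c$. Thus the powers of complete intersections have asymptotically the smallest Betti numbers, uniformly in $I$ and $S$. We also prove the Buchsbaum--Eisenbud--Horrocks conjecture for $S/I^k$ whenever $k\geq 2c$. The first result rests on a uniform estimate for the Hilbert functions of ideals primary to the maximal ideal, with an error term of optimal order.
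\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a regular local ring, or a standard graded polynomial ring over a field, and let $I$ be a non-zero proper ideal of $S$, graded in the second case. We write $\beta_i(S/I^k)$ for the total Betti numbers of $S/I^k$. By a theorem of Kodiyalam \cite{Kodiyalam}, $\beta_i(S/I^k)$ agrees for $k\gg0$ with a polynomial $\Pp_i(I)(k)$ whose degree is less than the analytic spread $\ell(I)$. Herzog and Welker \cite{HW} asked how small these polynomials can be. Under hypotheses on the Rees algebra they bounded the ratios of their leading coefficients from below by binomial coefficients, and they conjectured such bounds in general.

The model for bounds of this kind is the conjecture of Buchsbaum, Eisenbud and Horrocks \cite{BE,Hartshorne}. For an ideal of height $c$ it predicts
\begin{equation}\label{BEH}
   \beta_i(S/I)\geq \binom{c}{i}\quad\text{for}\quad i=1,\ldots,c.
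\end{equation}
This holds for instance if $c\leq4$, for monomial ideals and for radical ideals. The bound $\sum_i\beta_i(S/I)\geq 2^c$ is a theorem of Walker \cite{Walker}, completed in characteristic two in \cite{VW}. We refer to \cite{BG,BHW} for the state of the problem. For a graded ideal generated in one degree, Erman \cite{Erman} used Boij--S\"oderberg theory to obtain a lower bound for $\beta_i(S/I^k)$ of order $k^{c-1}$. Its leading coefficient depends on the regularity of the powers of $I$, and its error term depends on $I$.

These results on powers concern one fixed ideal, and they apply once $k$ exceeds a threshold that depends on this ideal. In this paper we prove bounds that depend on nothing but the height. If $I$ is generated by a regular sequence of length $c$, then $\beta_i(S/I^k)$ is equal to
\[
   B_i(c,k)=\binom{k+c-1}{c-i}\binom{k+i-2}{i-1}\quad\text{for}\quad i=1,\ldots,c,
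\]
see \cite[Section 3]{HW}. Note that $B_i(c,1)=\binom ci$. We denote length by $\lambda$ and Hilbert--Samuel multiplicity by $e$. Our two main results are the following.

\begin{Theorem}\label{main}
Let $P$ be a minimal prime of $I$ of height $c$, and let $1\leq i\leq c$.
\begin{itemize}
\item[(i)] For all $k\geq1$ one has
\[
   \beta_i(S/I^k)\geq \Bigl(1-\frac{100\,c^2}{k}\Bigr)B_i(c,k).
\]
\item[(ii)] If $I_P$ is not generated by $c$ elements and $k>100\,c^2e(I_P)$, then
\[
   \beta_i(S/I^k)>B_i(c,k).
\]
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{binom}
Let $P$ be a minimal prime of $I$ of height $c$, and let $k\geq 2c$. Then
\[
   \beta_i(S/I^k)\geq\binom{c}{i}\quad\text{for}\quad i=1,\ldots,c.
\]
The same inequalities hold for $S/L$, where $L$ is any proper (graded) ideal such that $L_P$ lies between $I_P^k$ and its integral closure.
\end{Theorem}

By Theorem \ref{main} the minimum of $\beta_i(S/I^k)$, taken over all $S$ and all ideals of height $c$, is asymptotic to $B_i(c,k)$ as $k$ goes to infinity. Theorem \ref{binom} says that \eqref{BEH} holds for every ordinary or symbolic power, and for the integral closure of every power, as soon as the exponent is twice the height. There is no assumption on the characteristic, on the degrees of the generators, or on the Rees algebra.

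Neither theorem can be read off from the polynomials $\Pp_i(I)$, since the point from which on they give the Betti numbers is not bounded in terms of $c$, see Example \ref{late}. The same difficulty occurs for the Hilbert function, and Theorem \ref{main} is derived from the next result.

\begin{Theorem}\label{hilbert}
Let $(R,\nn)$ be a regular local ring of dimension $n\geq1$ and $I$ an $\nn$-primary ideal. Then for all $k\geq1$
\[
   1-\frac{100\,n^2}{k}\ \leq\ \frac{\lambda(I^k/I^{k+1})}{e(I)\binom{k+n-1}{n-1}}\ \leq\ 1.
\]
\end{Theorem}

The upper bound is classical. A uniform estimate for the sum $\lambda(R/I^k)$ follows at once from the Brian\c{c}on--Skoda theorem, but it does not rule out a sudden drop of a single term $\lambda(I^k/I^{k+1})$ at a large value of $k$. To exclude such drops we show that, up to a very small error in length, the passage from one large power of $I$ to the next is governed by only $9n$ generic elements of $I$. The order $n^2/k$ of the error term cannot be improved, see Example \ref{sharp}. We have not tried to optimize the constant $100$.

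Our results suggest the following question.

\begin{Question}\label{question}
Is $\beta_i(S/I^k)\geq B_i(c,k)$ for all ideals $I$ of height $c$, all $k\geq 1$ and $i=1,\ldots,c$?
\end{Question}

For $k=1$ this is \eqref{BEH}, which we do not prove. Theorem \ref{main} gives a positive answer for $k>100c^2e(I_P)$, and for all $k>100c^2$ if the exponent on the right is lowered by $100c^2$, see Corollary \ref{shift}. We do not know whether the exact inequality holds from a threshold that depends on $c$ alone. Our bounds are absolute ones, and we make no claim about the ratios $\beta_i/\beta_1$ considered in \cite{HW}.

\section{The Hilbert function of an ideal}

In this section $(R,\nn)$ is a regular local ring of dimension $n\geq2$, $I$ is an $\nn$-primary ideal, and $e=e(I)$. For a finite non-empty set $U$ of indeterminates we set $R(U)=R[U]_{\nn R[U]}$. This is a regular local ring of dimension $n$ with infinite residue field. The extension $R\to R(U)$ is flat and preserves lengths, multiplicities and Betti numbers. So we may assume that the residue field of $R$ is infinite. If $I=(z_1,\ldots,z_\mu)$, then a \emph{generic element} of $I$ is an element $\sum_\alpha U_\alpha z_\alpha$ of $R(U)$ whose coefficients are new indeterminates.

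We use four known facts, for which \cite{HS} is a general reference. A bar denotes integral closure.
\begin{itemize}
\item[(A)] The ideal $I$ has a reduction $J=(f_1,\ldots,f_n)$, and $n$ generic elements of $I$ generate such a reduction. The $f_i$ form a regular sequence, $\lambda(R/J)=e$, and $\gr_J(R)=(R/J)[y_1,\ldots,y_n]$.
\item[(B)] (Brian\c{c}on--Skoda theorem, \cite{LS}.) One has $\overline{I^k}\subset J^{k-n+1}$ for $k\geq n$.
\item[(C)] (Lech's inequality, \cite{Lech}.) One has $e(\af)\leq n!\,\lambda(R/\af)$ for every $\nn$-primary ideal $\af$.
\item[(D)] For every $\nn$-primary ideal $\af$ there are $h\in\af$ and $h_2,\ldots,h_n\in J$ with
\[
   \lambda\bigl(R/(h,h_2,\ldots,h_n)\bigr)\leq e(\af)^{1/n}\,e^{(n-1)/n}.
\]
Indeed, for a joint reduction of $\af,J,\ldots,J$ the left hand side is the mixed multiplicity of these ideals \cite{Rees}, and the inequality is that of Teissier and Rees--Sharp \cite{RS}.
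\end{itemize}

We set $a_k=\lambda(I^k/J^k)$. Since $a_k=e\binom{k+n-1}{n}-\lambda(R/I^k)$, this number does not depend on $J$. We begin with its elementary properties.

\begin{Remark}\label{basic}
For all $k\geq1$ one has $a_k\leq a_{k+1}$ and
\[
   \lambda(I^k/I^{k+1})=e\binom{k+n-1}{n-1}-(a_{k+1}-a_k),\qquad
   a_k\leq (n-1)\,e\binom{k+n-2}{n-1}.
\]
\end{Remark}

\begin{proof}
By (A), multiplication by $f_1$ maps $I^k/J^k$ injectively to $I^{k+1}/J^{k+1}$. The equation follows from the formula for $a_k$ above. By (B), $a_k$ is at most the sum of the lengths $\lambda(J^t/J^{t+1})=e\binom{t+n-1}{n-1}$ with $\max(0,k-n+1)\leq t\leq k-1$.
\end{proof}

Thus we have to bound $a_{k+1}-a_k$. The first example shows that this cannot be done by waiting until the relevant functions have become polynomials.

\begin{Example}\label{late}
{\em Let $I=(x^d,x^{d-1}y,y^d)\subset S=K[x,y]$. The ideal $I^k$ is generated by the monomials $x^{kd-s}y^s$ with $s=a+bd$, where $a,b\geq 0$ and $a+b\leq k$. For $k<d$ these values of $s$ are distinct, so that $\beta_1(S/I^k)=\binom{k+2}{2}$. But $\Pp_1(I)$ has degree $1$. Hence $\beta_1(S/I^k)$ cannot agree with $\Pp_1(I)(k)$ for all $k\geq d-3$.}
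\end{Example}

The second example shows that the error term in Theorem \ref{hilbert} has the correct order.

\begin{Example}\label{sharp}
{\em Let $I=\nn^d$. Then $e=d^n$, and $\lambda(I^k/I^{k+1})/e$ tends to $((k+1)^n-k^n)/n!$ as $d\to\infty$. The quotient in Theorem \ref{hilbert} therefore tends to a number of the form
\[
   1-\frac{(n-1)^2}{2k}+O(k^{-2}).
\]}
\end{Example}

The proof of Theorem \ref{hilbert} requires two lemmas. The first says that repeated multiplication by an ideal with few generators causes only slow growth. It is a variant of the usual double counting argument for order ideals of monomials.

\begin{Lemma}\label{growth}
Let $g_1,\ldots,g_m\in I$ be such that $J=(g_1,\ldots,g_n)$ is a reduction of $I$, and let $H=(g_1,\ldots,g_m)$. Fix $j\geq1$ and set $b_s=\lambda(H^sI^j/J^{j+s})$. Then
\[
   b_{s+1}\leq\Bigl(1+\frac ms\Bigr)b_s\quad\text{for all}\quad s\geq1.
\]
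\end{Lemma}

\begin{proof}
For $\alpha\in\mathbb N^m$ let $|\alpha|=\alpha_1+\cdots+\alpha_m$ and $w(\alpha)=\alpha_{n+1}+\cdots+\alpha_m$. We order the vectors of a given degree first by $w$ and then lexicographically. This order is compatible with addition. Set
\[
   F_\alpha=J^{j+|\alpha|}+\sum_{|\beta|=|\alpha|,\ \beta<\alpha}g^\beta I^j
   \qquad\text{and}\qquad
   c_\alpha=\lambda\bigl((F_\alpha+g^\alpha I^j)/F_\alpha\bigr).
\]
Then $b_s=\sum_{|\alpha|=s}c_\alpha$.

Let $\epsilon_t$ be the $t$th unit vector, and suppose that $t\leq n$ or $w(\alpha)>0$. We show that $g_tF_\alpha\subset F_{\alpha+\epsilon_t}$. Only the summand $g_tJ^{j+|\alpha|}$ needs an argument. If $t\leq n$, it lies in $J^{j+|\alpha|+1}$. If $w(\alpha)>0$, it lies in the sum of the ideals $g^{\beta+\epsilon_t}I^j$ with $|\beta|=|\alpha|$ and $w(\beta)=0$, and all these $\beta$ are smaller than $\alpha$. It follows that multiplication by $g_t$ induces a surjection between the modules that define $c_\alpha$ and $c_{\alpha+\epsilon_t}$. Hence $c_{\alpha+\epsilon_t}\leq c_\alpha$.

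Now let $|\gamma|=s+1$. By what we have shown, $c_\gamma\leq c_{\gamma-\epsilon_t}$ whenever $\gamma_t>0$, except possibly when $t>n$ and $w(\gamma)=1$. There is at most one exceptional index $t$, and it has $\gamma_t=1$. Therefore
\[
   s\,c_\gamma\leq\sum_{t\,:\,\gamma_t>0}\gamma_t\,c_{\gamma-\epsilon_t}.
\]
Summing over $\gamma$ gives $s\,b_{s+1}\leq\sum_{|\alpha|=s}c_\alpha\sum_{t=1}^m(\alpha_t+1)=(s+m)\,b_s$.
\end{proof}

The second lemma says that, for generic $g_1,\ldots,g_m$, the equation $I^j=HI^{j-1}$ holds up to a small error. Part (i) is a version for lengths of the counting argument of Eakin and Sathaye \cite{EakinSathaye}. The proof of part (ii) is modeled on the classical argument for zero divisors in polynomial rings, compare \cite{McCoy}.

\begin{Lemma}\label{generic}
Let $j\geq1$ and $m\geq n$. Let $g_1,\ldots,g_m,u_1,\ldots,u_j$ be generic elements of $I$, formed with disjoint sets of indeterminates whose union is $U$. In $R(U)$ set $H=(g_1,\ldots,g_m)$ and $\af=(HI^{j-1}:u_1\cdots u_j)$. Then:
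\begin{itemize}
\item[(i)] $\binom{j+m-n}{j}\,\lambda(R(U)/\af)\leq a_j$.
\item[(ii)] $h^{j+1}I^j\subset HI^{j-1}$ for every $h\in\af$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) For $n\leq t\leq m$ let $H_t=(g_1,\ldots,g_t)$. For $0\leq p\leq j$ let $M(p,t)$ be the image of $u_{p+1}\cdots u_j\,I^p$ in $I^j/H_tI^{j-1}$, and let $N(p,t)$ be its length. Then $M(0,m)\cong R(U)/\af$, and we denote the length of this module by $\nu$. At the other end, $M(j,n)=I^j/H_nI^{j-1}$ has length at most $a_j$, because $H_n$ is a reduction of $I$ by (A).

\smallskip
\noindent{\sf Claim:} $N(p,t)\geq N(p,t+1)+N(p-1,t)$ for $p\geq1$ and $t<m$.

\smallskip
\noindent{\sf Proof of the claim:} The kernel of the natural surjection $M(p,t)\to M(p,t+1)$ contains the image $M'$ of $g_{t+1}u_{p+1}\cdots u_j\,I^{p-1}$ in $I^j/H_tI^{j-1}$. Consider the automorphism of $R(U)$ that exchanges the indeterminates of $g_{t+1}$ with those of $u_p$. It fixes $I$, $H_t$ and $u_{p+1},\ldots,u_j$, so it carries $M'$ to $M(p-1,t)$. Hence $\lambda(M')=N(p-1,t)$, and the claim follows.

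\smallskip
The module $M(0,t)$ surjects onto $M(0,m)$, and $M(p,m)$ contains $M(0,m)$. Thus $N(p,t)\geq\nu$ if $p=0$ or $t=m$. By the claim and induction, $N(p,t)\geq\binom{p+m-t}{p}\nu$ for all $p$ and $t$. For $p=j$ and $t=n$ this is (i).

(ii) Write $U=U'\cup V$, where $U'$ consists of the indeterminates of the $g_t$, and $V$ consists of those of the elements $u_s=\sum_\alpha V_{s\alpha}z_\alpha$. Let $R'=R(U')$ and $Q=I^jR'/HI^{j-1}R'$, and let $X\in Q[V]$ be the class of $u_1\cdots u_j$. The ring $R(U)$ is a localization of $R'[V]$, and $\af$ is the annihilator of $X$ in this localization. After multiplying $h$ by a unit we may therefore assume that $h\in R'[V]$ and that $hX=0$ in $Q[V]$.

Choose indices $\alpha_1,\ldots,\alpha_j$ and a new indeterminate $\tau$, and substitute $V_{s\alpha_s}+\tau$ for $V_{s\alpha_s}$ for $s=1,\ldots,j$. Then $h$ becomes a polynomial $\sum_r h_r\tau^r$ with $h_0=h$. The element $X$ becomes the class of $\prod_s(u_s+\tau z_{\alpha_s})$, which we write as $\sum_{r=0}^jX_r\tau^r$. The product of these two polynomials is zero, so
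\[
   hX_r=-\sum_{q=1}^{r}h_qX_{r-q}\quad\text{for}\quad r=0,\ldots,j.
\]
Multiplying by $h^r$ we see by induction that $h^{r+1}X_r=0$. In particular $h^{j+1}$ annihilates $X_j$, which is the class of $z_{\alpha_1}\cdots z_{\alpha_j}$. These products generate $I^j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hilbert}]
For $n=1$ the quotient is equal to $1$, so let $n\geq2$. The upper bound is contained in Remark \ref{basic}, and the lower bound is trivial for $k<100n^2$. By Remark \ref{basic} it is enough to prove that
\begin{equation}\label{increment}
   a_{k+1}-a_k\leq\frac{24\,n^2}{k}\,e\binom{k+n-1}{n-1}\quad\text{for}\quad k\geq100\,n^2.
\end{equation}
Set $j=\lceil k/2\rceil$, $s=k-j$ and $m=9n$. Then $j\geq50n^2\geq200$. We replace $R$ by $R(U)$, take $H$ and $\af$ from Lemma \ref{generic}, and let $J=(g_1,\ldots,g_n)$.

\smallskip
\noindent{\sf Claim 1:} There is an element $h\in\af$ with
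\[
   \lambda\bigl(R/((h)+J^{k+1})\bigr)\leq 2j\Bigl(\frac{8n}{j}\Bigr)^{8}e\binom{k+n-1}{n-1}.
\]

\noindent{\sf Proof of Claim 1:} If $\af=R$ we take $h=1$. Otherwise $\af$ is $\nn$-primary. We have $\binom{j+8n}{j}\geq(j/8n)^{8n}$. Hence (C), Lemma \ref{generic}(i) and Remark \ref{basic} give
\[
   \frac{e(\af)}{e}\leq n!\,(n-1)\binom{j+n-2}{n-1}\Bigl(\frac{8n}{j}\Bigr)^{8n}
   \leq n^2(2j)^{n-1}\Bigl(\frac{8n}{j}\Bigr)^{8n}
   \leq(2j)^n\Bigl(\frac{8n}{j}\Bigr)^{8n}.
\]
By (D) there is a regular sequence $h,h_2,\ldots,h_n$ with $h\in\af$ and $h_2,\ldots,h_n\in J$ which generates an ideal of colength at most $2j(8n/j)^8e$. The colength of $(h)+(h_2,\ldots,h_n)^{k+1}$ is $\binom{k+n-1}{n-1}$ times the colength of that ideal. Since $(h)+(h_2,\ldots,h_n)^{k+1}\subset(h)+J^{k+1}$, Claim 1 follows.

\smallskip
\noindent{\sf Claim 2:} $\displaystyle\lambda(I^{k+1}/H^{s+1}I^j)\leq\frac{6n^2}{k}\,e\binom{k+n-1}{n-1}$.

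\smallskip
\noindent{\sf Proof of Claim 2:} By Lemma \ref{generic}(ii) we have $h^{j+1}I^l\subset HI^{l-1}$ for all $l\geq j$. Applying this $s+1$ times, we get $h^NI^{k+1}\subset H^{s+1}I^j$ with $N=(j+1)(s+1)\leq2j^2$. Let $Y=I^{k+1}/J^{k+1}$. Since $J^{k+1}\subset H^{s+1}I^j$, the module in the claim is a quotient of $Y/h^NY$. The kernel and the cokernel of an endomorphism of a module of finite length have the same length, and $Y$ is a submodule of $R/J^{k+1}$. Therefore
\[
   \lambda(Y/h^NY)\leq N\lambda(0:_Yh)\leq N\lambda(0:_{R/J^{k+1}}h)=N\lambda\bigl(R/((h)+J^{k+1})\bigr).
\]
Now Claim 2 follows from Claim 1, because $j^3\geq50^3n^6$, $j\geq200$ and $j\geq k/2$ imply
\[
   2j^2\cdot2j\Bigl(\frac{8n}{j}\Bigr)^8=\frac{4\cdot8^8\,n^8}{j^5}\leq\frac{537\,n^2}{j^2}\leq\frac{3n^2}{j}\leq\frac{6n^2}{k}.
\]

With the notation of Lemma \ref{growth} we have $b_s\leq a_k$, since $H^sI^j\subset I^k$. Thus
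\[
   a_{k+1}=b_{s+1}+\lambda(I^{k+1}/H^{s+1}I^j)\leq a_k+\frac{9n}{s}\,a_k+\frac{6n^2}{k}\,e\binom{k+n-1}{n-1}.
\]
Finally, $s\geq(k-1)/2$ and $(n-1)/(k-1)\leq n/k$, so Remark \ref{basic} yields
\[
   \frac{9n}{s}\,a_k\leq\frac{18n^2}{k}\,e\binom{k+n-1}{n-1}.
\]
This proves \eqref{increment}.
\end{proof}

\section{The Betti numbers of large powers}

To pass from lengths to Betti numbers we compute $\Tor^R(R/I^k,R/J)$ in two ways. The Koszul cycles in the next lemma are of the kind familiar from the work of Burch \cite{Burch} and from the theory of $\mm$-full ideals \cite{Watanabe}, with $J$ in place of the maximal ideal. We keep the notation of Section 2.

\begin{Lemma}\label{cycles}
Let $J=(f_1,\ldots,f_n)$ be a reduction of $I$, let $u\in I$ and $k\geq2$. Then for $i=1,\ldots,n$
\[
   \beta_i(R/I^k)\,\lambda\bigl(R/(J+(u))\bigr)\geq\binom{n-1}{i-1}\left(e\binom{k+n-2}{n-1}-(a_{k+1}-a_{k-1})\right).
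\]
\end{Lemma}

\begin{proof}
Let $G_l=I^l/I^{l+1}$, and let $W\subset G_k$ be the image of the map $G_{k-1}\to G_k$ given by multiplication by $f_1$. The kernel of this map is contained in $(I^{k+1}:f_1)/I^k$. As in Singh's formula \cite{Singh}, the exact sequence
\[
   0\to(I^{k+1}:f_1)/I^k\to R/I^k\xrightarrow{\ f_1\ }R/I^{k+1}\to R/(I^{k+1}+(f_1))\to0
\]
shows that $(I^{k+1}:f_1)/I^k$ has length $\lambda(R/(I^{k+1}+(f_1)))-\lambda(G_k)$. The first term is at most $\lambda(R/(J^{k+1}+(f_1)))=e\binom{k+n-1}{n-1}$. By Remark \ref{basic} the kernel therefore has length at most $a_{k+1}-a_k$. Applying Remark \ref{basic} to $G_{k-1}$ as well, we obtain
\begin{equation}\label{rank}
   \lambda(W)\geq e\binom{k+n-2}{n-1}-(a_{k+1}-a_{k-1}).
\end{equation}

Consider the Koszul complex on $\fb=f_1,\ldots,f_n$ with its standard basis $\varepsilon_T$, $T\subset\{1,\ldots,n\}$. Its differential vanishes on $G_k$. So we have homomorphisms
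\[
   \Tor_i^R(R/I^k,R/J)=H_i(\fb;R/I^k)\longrightarrow H_{i-1}(\fb;I^k)\longrightarrow\bigoplus_{|T|=i-1}G_k\,\varepsilon_T\longrightarrow\bigoplus_{|T|=i-1,\ 1\notin T}G_k\,\varepsilon_T,
\]
where the first is the connecting homomorphism and the last is the projection. Let $M$ be the image of the composition. For $v\in I^{k-1}$ and $1\notin T$, the element $v\,\varepsilon_1\wedge\varepsilon_T$ is a cycle modulo $I^k$, and its class is mapped to $f_1v\,\varepsilon_T$. Hence
\begin{equation}\label{image}
   \lambda(M)\geq\binom{n-1}{i-1}\lambda(W).
\end{equation}

On the other hand, we can compute $\Tor_i^R(R/I^k,R/J)$ from the minimal free resolution of $R/I^k$. This shows that $M$ is a quotient of a submodule $Z$ of $E=(R/J)^{\beta_i(R/I^k)}$. Since $u$ annihilates $G_k$, it annihilates $M$. Thus
\[
   \lambda(M)\leq\lambda(Z/uZ)=\lambda(0:_Zu)\leq\lambda(0:_Eu)=\beta_i(R/I^k)\,\lambda\bigl(R/(J+(u))\bigr).
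\]
Together with \eqref{rank} and \eqref{image} this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A minimal free resolution localizes to a free resolution, so Betti numbers do not increase when we pass to $S_P$. Extending the residue field as in Section 2, we may assume that $S=R$ is regular local of dimension $n=c$ and that $I$ is $\nn$-primary. If $n=1$, then $I$ is principal and there is nothing to prove. For $k\leq100n^2$ assertion (i) is trivial and (ii) is empty. So let $n\geq2$ and $k>100n^2$.

We apply \eqref{increment} to $k-1$ and to $k$, and we use $\binom{k+n-1}{n-1}=\frac{k+n-1}{k}\binom{k+n-2}{n-1}$. Since $k/(k-1)$ and $(k+n-1)/k$ are both less than $1.01$, we get
\[
   a_{k+1}-a_{k-1}\leq\frac{49\,n^2}{k}\,e\binom{k+n-2}{n-1}.
\]
Moreover,
\[
   \binom{n-1}{i-1}\binom{k+n-2}{n-1}=\frac{k+i-1}{k+n-1}\,B_i(n,k)\geq\Bigl(1-\frac nk\Bigr)B_i(n,k).
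\]
Hence Lemma \ref{cycles} implies that for every $u\in I$
\begin{equation}\label{refined}
   \beta_i(R/I^k)\geq\Bigl(1-\frac{50\,n^2}{k}\Bigr)\frac{e}{\lambda\bigl(R/(J+(u))\bigr)}\,B_i(n,k).
\end{equation}
The choice $u=0$ gives (i). If $I$ is not generated by $n$ elements, we can choose $u\in I\setminus J$, and then $\lambda(R/(J+(u)))\leq e-1$. For $k>100n^2e$ we have $(1-50n^2/k)\,e>e-1$, and (ii) follows.
\end{proof}

As a first consequence, the error term can be absorbed by a bounded shift of the exponent.

\begin{Corollary}\label{shift}
Suppose that $I$ has a minimal prime of height $c$. Then
\[
   \beta_i(S/I^k)\geq B_i(c,k-100c^2)\quad\text{for}\quad k>100c^2\quad\text{and}\quad i=1,\ldots,c.
\]
\end{Corollary}

\begin{proof}
We may assume that $c\geq2$. Up to a constant factor, $B_i(c,k)$ is the product of the numbers $k+s$ with $0\leq s\leq c-1$ and $s\neq i-1$. One of these factors has $s\leq1$. Therefore
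\[
   \frac{B_i(c,k-100c^2)}{B_i(c,k)}\leq1-\frac{100c^2}{k+1}\leq1-\frac{50c^2}{k},
\]
and the assertion follows from \eqref{refined}, applied to the localization at the given prime.
\end{proof}

Letting $k$ go to infinity in \eqref{refined}, we also obtain binomial bounds for the leading coefficients studied in \cite{HW}, without hypotheses on the singularities of the Rees algebra.

\begin{Corollary}\label{limit}
Let $P$ be a minimal prime of $I$ of height $c$, and suppose that $\ell(I)=c$. For $i=1,\ldots,c$ write $\Pp_i(I)(k)=k_i\,k^{c-1}/(c-1)!+\cdots$. Then $k_i\geq\binom{c-1}{i-1}$, and the inequality is strict unless $I_P$ is generated by a regular sequence.
\end{Corollary}

\section{Ideals between two powers of a complete intersection}

Theorem \ref{main} gives no information unless $k$ is at least of order $c^2$. For the linear threshold of Theorem \ref{binom} we replace $R/J$ by a module whose resolution has one large jump in degree. The idea of testing a resolution against a complex of this shape comes from the work of Eisenbud and Schreyer \cite{ES}. The following lemma may be regarded as a local counterpart of the estimates in \cite{Erman}.

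\begin{Lemma}\label{sandwich}
Let $R$ be a regular local ring of dimension $n\geq 1$ and $J=(f_1,\ldots,f_n)$ an ideal generated by a system of parameters. Let $t\geq0$ and $g\geq1$, and let $L$ be an ideal with $J^{t+g}\subset L\subset J^{t+1}$. Then for $i=1,\ldots,n$
\[
   \beta_i(R/L)\geq\binom{t+i-1}{i-1}\binom{t+g+n-1}{n-i}\Big/\binom{g+n-1}{n}.
\]
\end{Lemma}

\begin{proof}
Let $\varphi\colon F=R^{g+n-1}\to G=R^g$ be the matrix whose $(p,q)$ entry is $f_{q-p+1}$, where $f_s=0$ unless $1\leq s\leq n$. A prime ideal containing the maximal minors of $\varphi$ contains $f_1$, then $f_2$, and so on. Thus these minors generate an ideal of grade $n$.

Let $C$ be the member $\mathcal C^{i-1}$ of the family of Eagon--Northcott complexes of $\varphi$, see \cite[Appendix A2.6]{Eisenbud}. Its terms are
\[
   C_l=\begin{cases}
      \bigwedge^lF\otimes\Sym_{i-1-l}G&\text{for }0\leq l\leq i-1,\\[2pt]
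      \bigwedge^{g+l-1}F\otimes(\Sym_{l-i}G)^*&\text{for }i\leq l\leq n.
   \end{cases}
\]
The entries of $\partial_i$ are, up to sign, maximal minors of $\varphi$ or zero, and the other differentials are linear in the entries of $\varphi$. Such a complex is acyclic whenever the ideal of maximal minors has grade $n$ \cite[Theorem A2.10]{Eisenbud}. So $C$ resolves a module $N$ of finite length.

Let $e=\lambda(R/J)$, and let $\bar C$ be the corresponding complex over $\gr_J(R)=(R/J)[y_1,\ldots,y_n]$, with $y_s$ in place of $f_s$. For the same reason it is acyclic, and $H_0(\bar C)$ has finite length. The module $\bar C_l$ is generated in degree $d_l$, where $d_l=l$ for $l<i$ and $d_l=l+g-1$ for $l\geq i$. We denote its rank by $r_l$.

\smallskip
\noindent{\sf Claim 1:} $\lambda(N)\leq e\binom{g+n-1}{n}$.

\smallskip
\noindent{\sf Proof of Claim 1:} The module $\gr_J(N)$ is a quotient of $H_0(\bar C)$. The Hilbert series of $H_0(\bar C)$ is the polynomial $e\sum_l(-1)^lr_lz^{d_l}/(1-z)^n$. As in \cite{HM}, its value at $z=1$ is $e\,r_0\,d_1\cdots d_n/n!$. Here $r_0=\binom{g+i-2}{i-1}$ and $d_1\cdots d_n=(i-1)!\,(g+n-1)!/(g+i-2)!$. So this value is $e\binom{g+n-1}{n}$.

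\smallskip
\noindent{\sf Claim 2:} The image of $\bar\partial_i$ has length $e\binom{t+i-1}{i-1}\binom{t+g+n-1}{n-i}$ in degree $d_i+t$.

\smallskip
\noindent{\sf Proof of Claim 2:} Since $\bar C$ is acyclic, for every $t\geq0$ this length is $e\,p(t)$, where $p$ is the polynomial
\[
   p(x)=\sum_{l=i}^n(-1)^{l-i}r_l\binom{x-(l-i)+n-1}{n-1}.
\]
For $t\gg0$ the length can also be computed from the terms $\bar C_l$ with $l<i$. This gives the identity of polynomials
\[
   p(x)=\sum_{l=0}^{i-1}(-1)^{i-1-l}r_l\binom{x+g+i-1-l+n-1}{n-1}.
\]
Each term of the first sum vanishes at the integers $x$ with $1-i\leq x\leq-1$. Each term of the second vanishes at the integers $x$ with $1-g-n\leq x\leq-g-i$. These are $n-1$ distinct zeros, and $\deg p\leq n-1$. Together with $p(0)=r_i=\binom{g+n-1}{n-i}$ they determine $p$, and Claim 2 follows.

\smallskip
The entries of $\partial_i$ lie in $J^g$. Since $L\subset J^{t+1}$, the rule $z\mapsto\partial_iz$ defines a homomorphism
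\[
   \Tor_i^R(R/L,N)=H_i(C\otimes R/L)\longrightarrow C_{i-1}/J^{t+g+1}C_{i-1}.
\]
Since $J^{t+g}\subset L$, every element of $J^tC_i$ is a cycle modulo $L$. The images of these cycles form the module in Claim 2. Hence $\lambda(\Tor_i^R(R/L,N))\geq e\,p(t)$. The minimal free resolution of $R/L$ shows that $\lambda(\Tor_i^R(R/L,N))\leq\beta_i(R/L)\,\lambda(N)$. The lemma now follows from Claim 1.
\end{proof}

For $g=1$ the lemma is sharp: in this case $L=J^{t+1}$, and both sides are equal to $B_i(n,t+1)$.

\begin{proof}[Proof of Theorem \ref{binom}]
After localizing at $P$ and extending the residue field, we may assume that $S=R$ is regular local of dimension $c$, that $I$ is primary to the maximal ideal, and that $I^k\subset L\subset\overline{I^k}$. For $i=1$ the assertion is Krull's height theorem. So let $2\leq i\leq c$, and let $J$ be a reduction of $I$ as in (A).

By (B) we have $J^k\subset L\subset J^{k-c+1}$. Lemma \ref{sandwich} with $g=c$ and $t=k-c$ yields
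\[
   \beta_i(R/L)\geq\binom{k-c+i-1}{i-1}\binom{k+c-1}{c-i}\Big/\binom{2c-1}{c-1}.
\]
The right hand side increases with $k$, and for $k=2c$ it is equal to
\[
   \frac{1}{(c-i)!}\prod_{s=i}^{c-1}\frac{s\,(2c+s)}{c+s}.
\]
For $2\leq s\leq c$ we have $cs\geq c+s$, which is equivalent to $s(2c+s)\geq(s+1)(c+s)$. Consequently
\[
   \beta_i(R/L)\geq\frac{1}{(c-i)!}\prod_{s=i}^{c-1}(s+1)=\binom ci.\qedhere
\]
\end{proof}

The lower bound used in this proof is weak for small $k$, because the distance $c-1$ in the Brian\c{c}on--Skoda theorem is then large compared with $k$. We do not know whether \eqref{BEH} holds for the square of every ideal.

\end{document}
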